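\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\def\Db{\mathsf{D}^\mathrm{b}}
\def\Dp{\mathsf{D}^\mathrm{perf}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\op{\mathrm{op}}
\def\en{\mathrm{e}}
\DeclareMathOperator{\smodu}{\underline{\mathsf{mod}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tExt}{\widehat{Ext}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\thick}{thick}
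\DeclareMathOperator{\Thick}{Thick}

\title{Ore's theorem for blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a block $B$ with abelian defect groups is nilpotent if and only if the thick subcategories of $\Db(B\otimes kC_p)$ form a distributive lattice. For odd $p$ the same holds for arbitrary defect groups if Alperin's weight conjecture does, and so unconditionally for $p$-solvable groups. We also find a new obstruction to distributivity for local algebras. It shows that a quantum complete intersection is commutative exactly when the perfect complexes over its enveloping algebra have a distributive lattice of thick subcategories.
\end{abstract}

\maketitle

\section{Introduction}

Distributivity is a severe restriction on a lattice of subobjects. For the subgroups of a finite group it forces the group to be cyclic, by a theorem of Ore. Gratz and Stevenson \cite{GS} recently found a derived counterpart: over an algebraically closed field $k$ of characteristic $p$, the thick subcategories of $\Db(kG)$ form a distributive lattice if and only if $G$ is $p$-nilpotent. They show that distributivity allows each block only one simple module, and for the principal block this already means $p$-nilpotence.

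The block theoretic version of a $p$-nilpotent group is a nilpotent block, in the sense of Brou\'e and Puig \cite{BP}. Here counting simple modules is not enough, because there are non-nilpotent blocks with only one \cite{BG}. One is thus led to the first question left open in \cite{GS}: which local algebras have distributive lattices? Our first result is that the lattice still sees nilpotence.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $B$ be a block of $kG$. Assume either that $B$ has abelian defect groups, or that $p$ is odd and Alperin's weight conjecture holds for the blocks of centralizers of $p$-subgroups of $G$. The following are equivalent:
\begin{itemize}
\item[(1)] $B$ is nilpotent;
\item[(2)] the lattice of thick subcategories of $\Db(B\otimes kC_p)$ is distributive;
\item[(3)] the lattice of thick subcategories of $\smodu(B\otimes kC_p)$ is distributive.
\end{itemize}
When $p=2$ the factor $kC_p$ may be omitted from \textup{(2)}.
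\end{thm*}

The second hypothesis holds for all $p$-solvable groups when $p$ is odd. Under either hypothesis it follows that a block which is derived equivalent over $k$ to a nilpotent block is nilpotent (Corollary~\ref{cor:derived}). Puig proved such a statement over discrete valuation rings of characteristic zero \cite{Puig99}; we do not know of an earlier result of this generality over $k$.

The obstruction behind this theorem lives in the stable category. One might hope that the perfect complexes over a well behaved local algebra are as simple as they are over a commutative one. They are not. We write $A^\en=A\otimes A^\op$.

\begin{thm*}[Theorem~\ref{thm:qci}]
For a quantum complete intersection $A$ the following are equivalent:
\begin{itemize}
\item[(1)] $A$ is commutative;
\item[(2)] the lattice of thick subcategories of $\Db(A^\en)$ is distributive;
\item[(3)] the lattice of thick subcategories of $\Dp(A^\en)$ is distributive.
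\end{itemize}
\end{thm*}

There is no restriction on the parameters or the characteristic. In particular distributivity fails for the perfect complexes over a local algebra of dimension $16$, and over a block with one simple module. The same method gives a necessary condition for all graded local algebras generated in degree one (Theorem~\ref{thm:graded}).

We should say plainly what is not achieved. We do not characterize the local algebras with distributive lattices in general. For non-abelian defect groups the first theorem is conditional when $p$ is odd and $G$ is not $p$-solvable, and it is silent when $p=2$. Some questions are collected at the end.

\section{Notation}

The field $k$ is algebraically closed, and has characteristic $p>0$ whenever groups are involved. Algebras and modules are finite dimensional. We follow \cite{GS} in writing $\Thick(\mathsf T)$ for the lattice of thick subcategories of $\mathsf T$, and $\thick(X)$ for the thick subcategory generated by $X$. Distributivity passes to thick subcategories and to Verdier quotients, since their lattices are intervals.

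For a block $B$, or its block idempotent, $\ell(B)$ is the number of simple modules. Our reference for Brauer pairs and fusion systems is \cite{AKO}. A block is nilpotent if $N_G(R,e)/C_G(R)$ is a $p$-group for each of its Brauer pairs $(R,e)$.

All failures of distributivity below are detected as follows.

\begin{lem}\label{lem:test}
Let $X\in\thick(X_1,\ldots,X_s)\subseteq\mathsf T$, and let $\Phi$ be an exact functor, or a graded cohomological functor, on $\thick(X)$. If $\Phi(X)\neq0$ and $\Phi$ vanishes on each $\thick(X)\cap\thick(X_i)$, then $\Thick(\mathsf T)$ is not distributive.
\end{lem}
\begin{proof}
Distributivity would make $\thick(X)$ the join of these intersections, and the kernel of $\Phi$ is thick.
\end{proof}

\section{Distributivity and Brauer pairs}

We show that distributivity constrains not only the simple modules of a block, but also those of its Brauer pairs.

We use the standard properties of the cohomological variety $V_H$ of a finite group $H$ and the variety $V_H(U)$ of a module \cite[Chapter~5]{BensonII}. A module is projective exactly when its variety is zero. Tensor products correspond to intersections and restrictions to preimages, and the variety of an induced module lies in the image of the variety of the subgroup. For an elementary abelian group $E$ we have $V_E=k\otimes_{\mathbb F_p}E$. Call $v\in V_E$ \emph{generic} if it comes from no proper subgroup. By Quillen's theorem each point of $V_H$ is the image of a generic point $v\in V_E$ for some $E\leq H$, and $(E,v)$ is unique up to conjugacy. Finally, each closed homogeneous subvariety is the variety of a tensor product of Carlson modules, which lies in $\thick(k)\subseteq\smodu kH$.

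\begin{thm}\label{thm:local}
Let $B=kGb$ be a block and $(Q,e)$ a $B$-Brauer pair with $Q$ elementary abelian, possibly trivial, and $\ell(e)\geq2$. Let $Z=C_p$; if $p=2$ and $Q\neq1$ we also allow $Z=1$. Then $\Thick(\smodu(B\otimes kZ))$ is not distributive.
\end{thm}
\begin{proof}
Put $\tilde G=G\times Z$, $E=Q\times Z$ and $C=C_{\tilde G}(E)=C_G(Q)\times Z$. Then $e$ is a block idempotent of $kC$ and $\Br_E(b)e=e$.

Let $r$ be the rank of $E$ and choose $\theta\in k$ such that $1,\theta,\ldots,\theta^{2r-2}$ are linearly independent over $\mathbb F_p$. Let $L\subseteq V_E$ be the line through $(1,\theta,\ldots,\theta^{r-1})$. Its non-zero points are generic. Suppose an automorphism of $E$ acts on $L$ by a scalar $\lambda$. The first and last coordinates show that both $\lambda$ and $\lambda\theta^{r-1}$ are $\mathbb F_p$-combinations of $1,\ldots,\theta^{r-1}$. So $\lambda\in\mathbb F_p$, and the automorphism is multiplication by $\lambda$. If it is induced by an element of $\tilde G$ then $\lambda=1$, either because $Z\neq1$ is central or because $p=2$. Thus the stabilizer of $L$ in $N_{\tilde G}(E)$ is $C$.

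Let $\bar L$ be the image of $L$ in $V_C$, and let $\mathsf L\subseteq\smodu kCe$ consist of the modules with variety contained in $\bar L$. We first check that induction embeds $\mathsf L$ in $\smodu(B\otimes kZ)$; this use of a generic line goes back to Benson \cite{Benson95} and Carlson \cite{Carlson}.

Let $U,U'\in\mathsf L$ and $g\in\tilde G$. Suppose that $U^*\otimes{}^gU'$ is not projective over $C\cap{}^gC$, and represent a non-zero point of its variety by a pair $(E',v)$ with $v$ generic. Since $E$ is central in $C$, Quillen's theorem for $C$ gives $E'=E$ and $v\in L$. For ${}^gC$ it gives $E'={}^gE$ and $v\in{}^gL$. Hence $g\in C$. By the Mackey formula, induction is fully faithful on $\mathsf L$.

Now let $b'\neq b$ be another block idempotent and put $W=b'\Ind U$. As $\Br_E(b')e=0$, Nagao's theorem says that no indecomposable summand of the $kC$-module $eW$ has a vertex containing $E$. So $V_C(eW)\cap\bar L=0$, and there are no non-zero stable maps $U\to eW$. By adjunction the projection $\Ind U\to W$ is stably zero, so $W$ is projective. This proves the embedding. Its image is thick, since $\mathsf L$ is idempotent complete, and it remains to show that $\Thick(\mathsf L)$ is not distributive.

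For this we adapt the proof of \cite[Theorem~5.1]{GS}. Put $\bar C=C/E$. As $E$ is a central $p$-subgroup, the image of $e$ is a block idempotent of $k\bar C$ with the same simple modules. So this block contains a non-split extension
\[
0\to S_1\to M\to S_2\to0
\]
with $S_1\not\cong S_2$ simple. Let $P_i$ be the projective cover of $S_i$ over $k\bar C$. Lift $P_1\to S_1\subseteq M$ along a surjection $P_2\to M$ to get $f\colon P_1\to P_2$. Then $\Hom(f,M)$ is an isomorphism.

For $k\bar C$-modules $P$ and $N$ with $P$ projective there is a natural isomorphism
\[
\tExt^*_C(P,N)\cong\hat H^*(E,k)\otimes\Hom_{\bar C}(P,N).
\]
Indeed, for $P=k\bar C$ both sides are $\hat H^*(E,N)$, and the actions of $\bar C$ agree because $E$ is central. Consequently $\tExt^*_C(\cone(f),M)=0$, and $\tExt^*_C(P,S_i)=0$ for every indecomposable projective $k\bar C$-module $P\not\cong P_i$.

Choose $K\in\thick(k)\subseteq\smodu kC$ with variety $\bar L$, and set
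\[
X_i=P_i\otimes K,\qquad X=\cone(f)\otimes K,\qquad T_N=\tExt^*_C(-,N\otimes K).
\]
The objects $X_1$, $X_2$ and $X$ lie in $\mathsf L$, and $X\in\thick(X_1,X_2)$. Since $K^*\otimes K\in\thick(k)$, the vanishing of $\tExt_C^*(U,N)$ implies that of $T_N(U\otimes K)$. Hence
\[
T_M(X)=0,\qquad T_{S_2}(X_1)=0,\qquad T_{S_1}(X_2)=0.
\]
On the other hand $T_{S_1}(k\bar C\otimes K)=\tExt^*_E(K,S_1\otimes K)$ is non-zero, as $K$ is not projective over $E$. Only the summands $P_1$ of $k\bar C$ can contribute to it. So $T_{S_1}(X_1)\neq0$, and therefore $T_{S_1}(X)\neq0$.

The functor $T_M$ vanishes on $\thick(X)$, so there $T_{S_1}$ and $T_{S_2}$ have the same kernel. Thus $T_{S_1}$ vanishes on $\thick(X)\cap\thick(X_i)$ for $i=1,2$, and Lemma~\ref{lem:test} applies.
\end{proof}

\section{An application to nilpotent blocks}

To use Theorem~\ref{thm:local} we must find a suitable Brauer pair in each non-nilpotent block $B$. Choose a $B$-Brauer pair $(Q,e)$ such that $Q$ is elementary abelian and $e$ is a non-nilpotent block of $H=C_G(Q)$, with $|Q|$ as large as possible. (The trivial subgroup qualifies.) Fix a maximal $e$-Brauer pair $(D,e_D)$ in $H$, with subpairs $(R,e_R)$ and fusion system $\cF$. Since $Q$ is central in $H$, it lies in $D$ and is fixed by $\cF$. We will show, under our hypotheses, that $\ell(e)\geq2$.

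\begin{lem}\label{lem:free}
Let $R\leq D$ and let $h\neq1$ be a $p'$-element of $\Aut_\cF(R)$. Every element of order $p$ in $R$ which is fixed by $h$ lies in $Q$.
\end{lem}
\begin{proof}
Suppose $h$ fixes $x\in R\smallsetminus Q$ of order $p$. The group $Q\langle x\rangle$ is elementary abelian with centralizer $C_H(x)$, and $(Q\langle x\rangle,e_{\langle x\rangle})$ is a $B$-Brauer pair. By maximality $e_{\langle x\rangle}$ is nilpotent.

Let $g\in N_H(R,e_R)$ induce $h$, and put $R_0=C_R(x)$. Then $g$ lies in $C_H(x)$ and normalizes $(R_0,e_{R_0})$, which is an $e_{\langle x\rangle}$-Brauer pair of $C_H(x)$. By nilpotence $h$ acts trivially on $R_0$. Thompson's $A\times B$ lemma \cite[Theorem~5.3.4]{Gor}, applied to the action of $\langle h\rangle\times\langle x\rangle$ on $R$, now gives $h=1$. This is a contradiction.
\end{proof}

For a block with abelian defect group $D$ and inertial quotient $T$ we use two results. Watanabe \cite{Wat} showed that the block has as many simple modules as its Brauer correspondent in the centralizer of $C_D(T)$. Puig and Watanabe \cite{PW} showed that it is nilpotent if each of its Brauer pairs has just one simple module.

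\begin{prop}\label{prop:abelian}
If $B$ has abelian defect groups then $\ell(e)\geq2$.
\end{prop}
\begin{proof}
The group $D$ is abelian. Put $T=\Aut_\cF(D)$ and $D_1=C_D(T)$, so that $D=D_1\times[D,T]$ and $Q\leq D_1$. By Lemma~\ref{lem:free} no non-identity element of $T$ fixes a non-identity element of $[D,T]$.

For $R\leq D$ the block $e_R$ has defect group $D$ and inertial quotient $C_T(R)$. If $R\not\leq D_1$ this is trivial, so $e_R$ is nilpotent and $\ell(e_R)=1$. If $R\leq D_1$ it is $T$, and Watanabe's theorem gives $\ell(e_R)=\ell(e_{D_1})=\ell(e)$. So $\ell(e)=1$ would make $e$ nilpotent by the theorem of Puig and Watanabe.
\end{proof}

Write $z(\Lambda)$ for the number of projective simple modules of an algebra $\Lambda$. In terms of fusion systems \cite[Section~5]{Kessar}, Alperin's weight conjecture for $e$ asserts that
\begin{equation}\label{eq:awc}
\ell(e)=\sum_R z\bigl(k_{\alpha_R}\Out_\cF(R)\bigr).
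\end{equation}
Here $R$ runs over the $\cF$-centric subgroups up to $\cF$-conjugacy, and $\alpha_R\in H^2(\Out_\cF(R),k^\times)$ is the K\"ulshammer--Puig class. The conjecture is a theorem for $p$-solvable groups \cite{Barker}. The way we use that $p$ is odd is familiar from results on control of fusion by elementary abelian subgroups, such as \cite{BGH}.

\begin{prop}\label{prop:odd}
If $p$ is odd and \eqref{eq:awc} holds then $\ell(e)\geq2$.
\end{prop}
\begin{proof}
We first show that every $\alpha_R$ is trivial. As $p$ is odd, $R$ has a characteristic subgroup $W$ of exponent $p$ on which every $p'$-group of automorphisms of $R$ acts faithfully \cite[Theorem~5.3.13]{Gor}. Let $T\neq1$ be a $p'$-subgroup of $\Aut_\cF(R)$. Then $W\not\leq Q$. Fixed points lift under coprime actions, so by Lemma~\ref{lem:free} the group $T$ acts semiregularly on the non-identity elements of $W/(W\cap Q)$. Thus $T$ is a Frobenius complement. It follows that the Sylow subgroups of $\Out_\cF(R)$ for primes other than $p$ are cyclic or generalized quaternion. These have trivial Schur multiplier, and $H^2(-,k^\times)$ has no $p$-torsion. So $H^2(\Out_\cF(R),k^\times)=0$.

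Since $e$ is not nilpotent, Alperin's fusion theorem provides a fully normalized centric subgroup $R$ for which $\Gamma=\Out_\cF(R)$ is not a $p$-group. Choose $R$ of maximal order. If $R=D$ then $\Gamma$ is a non-trivial $p'$-group, which contributes at least $2$ to \eqref{eq:awc}.

Otherwise $D$ contributes $1$, and it is enough to show $z(k\Gamma)\geq1$. The group $P=N_D(R)/R$ is a non-trivial Sylow $p$-subgroup of $\Gamma$. Let $1\neq R'/R\leq P$. A $p'$-element of $N_\Gamma(R'/R)$ lifts to a $p'$-element of $\Aut_\cF(R)$ normalizing $\Aut_{R'}(R)$. By the extension axiom, and because $R$ is centric, this extends to an element of $\Aut_\cF(R')$. That group is a $p$-group by maximality, so the element we started with is trivial.

Hence the normalizer in $\Gamma$ of every non-trivial $p$-subgroup is a $p$-group. By Frobenius' normal complement theorem $\Gamma=N\rtimes P$, and this is a Frobenius group with kernel $N\neq1$. A non-trivial irreducible character of $N$ induces to an irreducible character of $\Gamma$ of degree divisible by $|P|$. This is a character of defect zero, as required.
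\end{proof}

\begin{thm}\label{thm:main}
Let $B$ be a block of $kG$. Assume either that $B$ has abelian defect groups, or that $p$ is odd and Alperin's weight conjecture holds for the blocks of centralizers of $p$-subgroups of $G$. The following are equivalent:
\begin{itemize}
\item[(1)] $B$ is nilpotent;
\item[(2)] $\Thick(\Db(B\otimes kC_p))$ is distributive;
\item[(3)] $\Thick(\smodu(B\otimes kC_p))$ is distributive.
\end{itemize}
If $p=2$ they are also equivalent to distributivity of $\Thick(\Db(B))$.
\end{thm}
\begin{proof}
A nilpotent block is Morita equivalent to the group algebra of its defect group \cite{Puig88}. So under (1) both $B$ and $B\otimes kC_p$ are Morita equivalent to group algebras of $p$-groups, and their bounded derived categories have distributive lattices by \cite[Proposition~4.1]{GS}. Condition (2) implies (3) by passing to a quotient.

If $B$ is not nilpotent, Propositions~\ref{prop:abelian} and \ref{prop:odd} give a Brauer pair $(Q,e)$ with $Q$ elementary abelian and $\ell(e)\geq2$. So (3) fails by Theorem~\ref{thm:local}. When $p=2$ the lattice $\Thick(\Db(B))$ is not distributive either. For $Q\neq1$ take $Z=1$ in Theorem~\ref{thm:local}, and for $Q=1$ use \cite[Theorem~3.1]{GS}.
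\end{proof}

\begin{cor}\label{cor:derived}
Let $B$ be as in the theorem. If $B$ is derived equivalent, as a $k$-algebra, to a nilpotent block of some finite group, then $B$ is nilpotent.
\end{cor}
\begin{proof}
Derived equivalences are preserved by tensoring with $kC_p$ \cite{Rickard}, so condition (2) is a derived invariant. It holds for every nilpotent block.
\end{proof}

The factor $kC_p$ cannot be omitted from (3), as $kS_3$ in characteristic $3$ shows \cite[Example~4.3]{GS}.

\section{Distributivity for local algebras}

So far the obstruction has been an extension between two different simple modules, found somewhere in the local structure. Over a graded local algebra one can manufacture substitutes for such simple modules by mixing the cohomological and internal degrees.

Let $\Lambda$ be a $\mathbb Z^n$-graded algebra and fix a homomorphism $\epsilon\colon\mathbb Z^n\to\mathbb R$. For graded modules $M$ and $N$ the spaces $\Ext^i_\Lambda(M,N)$ are graded. A class which raises degrees by $w$ has \emph{weight} $w$ and \emph{height} $i+\epsilon(w)$. Call a finite set $\cS$ of non-zero graded modules \emph{sparse} if the only homogeneous classes of height less than $1$ between its members are the scalar multiples of their identity maps.

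Thick subcategories are always formed in the \emph{ungraded} category $\Db(\Lambda)$. The next lemma is a variant of the construction of simple modules over positive dg algebras by Keller and Nicol\'as \cite{KN}.

\begin{lem}\label{lem:sparse}
For each sparse set $\cS$ there is an exact functor
\[
\phi_\cS\colon\thick(\cS)\to\prod_{M\in\cS}\Db(k)
\]
sending $M\in\cS$ to $k$ in the factor indexed by $M$. These functors can be chosen compatibly with inclusions of sparse sets.
\end{lem}
\begin{proof}
Fix a strictly unital minimal $A_\infty$-model for the graded modules and their Ext groups, with operations $m_d$ preserving weights. Then $\thick(\cS)$ is the perfect derived category of the full $A_\infty$-subcategory on $\cS$; see \cite{Keller}. The operation $m_d$ changes the total height by $2-d$. So it sends $d\geq2$ classes of height at least $1$ to a class of height at least $2$. The classes of height at least $1$ therefore span an $A_\infty$-ideal, with quotient $\prod_\cS k$. Take $\phi_\cS$ to be extension of scalars to this quotient.
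\end{proof}

\begin{lem}\label{lem:pair}
Suppose $\epsilon$ takes rational values. If $\{M,N\}$ is a sparse set with two elements and $\Ext^*_\Lambda(M,N)\neq0$, then $\Thick(\Db(\Lambda))$ is not distributive.
\end{lem}
\begin{proof}
Choose a homogeneous basis of the Ext groups which contains the identities. Let $\beta$ be a basis element from $M$ to $N$ of least height $h$. A composable string of $d\geq2$ non-identity basis elements from $M$ to $N$ has total height at least $h+d-1$. So $m_d$ sends it to a class of height at least $h+1$. Hence the basis elements other than $\beta$ and the identities span an $A_\infty$-ideal, and the quotient is the path category of a single arrow.

This gives an exact functor $\Phi\colon\thick(M,N)\to\Db(kA_2)$. It sends $M$, $N$ and $\cone(\beta)$ to shifts of the three indecomposable modules. The thick subcategories generated by these meet pairwise in zero. So Lemma~\ref{lem:test} applies with $X=\cone(\beta)$, $X_1=M$ and $X_2=N$.
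\end{proof}

Now let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a graded algebra generated by $A_1\neq0$. Its \emph{rate} is the least integer $r\geq1$ such that $\Tor^A_i(k,k)$ lies in degrees at most $1+r(i-1)$ for all $i\geq1$. It is finite because $A$ is finite dimensional, and it is $1$ precisely when $A$ is Koszul.

\begin{thm}\label{thm:graded}
Let $A$ be as above, of rate $r$. If $\Thick(\Db(A^\en))$ is distributive, then $A$ has a non-zero homogeneous central element of degree between $1$ and $r$, or a non-zero derivation of degree $-1$.
\end{thm}
\begin{proof}
Suppose it has neither. For $t\in k^\times$ let $M_t$ be the bimodule $A$, with the right action of an element of degree $j$ multiplied by $t^j$. Take $\epsilon(w)=w/(r+1)$.

The minimal graded resolution of $M_1$ has terms $A\otimes\Tor_i^A(k,k)\otimes A$. So for $i\geq2$ the classes in $\Ext^i_{A^\en}(M_1,M_t)$ have height at least
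\[
i-\frac{1+r(i-1)}{r+1}=\frac{i+r-1}{r+1}\geq1.
\]
The classes of height less than $1$ are thus homomorphisms of weight $0,\ldots,r$, and derivations $A\to M_t$ of weight $-1$. Weight $0$ occurs only for $t=1$, and gives the scalars. In each of the other weights we have the kernel of a matrix whose entries are polynomials in $t$. It vanishes for $t=1$ by assumption, and hence for all but finitely many $t$.

Since $\Ext^*(M_s,M_t)\cong\Ext^*(M_1,M_{t/s})$, the set $\{M_1,M_t\}$ is sparse for general $t$. A non-zero element of top degree in $A$ gives a non-zero map $M_1\to M_t$. Now apply Lemma~\ref{lem:pair}.
\end{proof}

\section{Distributivity for the perfect complexes}

A \emph{quantum complete intersection} is an algebra
\[
k\langle x_1,\ldots,x_n\rangle/(x_i^{a_i},\ x_jx_i-q_{ij}x_ix_j\text{ for }i<j)
\]
with $a_i\geq2$ and $q_{ij}\in k^\times$. The bimodules used above are not perfect, and they need not be sparse for these algebras, so some preparation is needed.

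Until Theorem~\ref{thm:qci} let $A=k\langle x,y\rangle/(x^a,y^b,yx-qxy)$, graded by $\mathbb Z^2$. Put $R=k[x]/(x^a)$ and $R'=k[y]/(y^b)$. For $\tau=(\lambda,\mu)\in(k^\times)^2$ and a complex $X$ of bimodules, let $X_\tau$ be the result of multiplying the right actions of $x$ and $y$ by $\lambda$ and $\mu$. We use the same notation in one variable.

Given graded bimodules $M$ over $R$ and $N$ over $R'$, let $M\otimes_qN$ be the $A$-bimodule $M\otimes N$ with
\begin{align*}
x(m\otimes n)&=xm\otimes n, & (m\otimes n)x&=q^{|n|}mx\otimes n,\\
y(m\otimes n)&=q^{|m|}m\otimes yn, & (m\otimes n)y&=m\otimes ny.
\end{align*}
This is the twisted tensor product of Bergh and Oppermann \cite{BO}. It is exact and preserves free bimodules. If $M$ and $N$ are copies of $R$ and $R'$ generated in degrees $d$ and $d'$, then
\begin{equation}\label{eq:twist}
M\otimes_qN\cong A_{(q^{d'},q^{-d})}
\end{equation}
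as ungraded bimodules.

Let $P$ be the usual periodic resolution of the bimodule $R$. Its terms are free of rank one, generated in degrees $0,1,a,a+1,2a,\ldots$, and its first differential is $x\otimes1-1\otimes x$. Define $P'$ likewise for $R'$. Then $P\otimes_qP'$ resolves $A$.

Let $f\colon P\to R$ and $g\colon P'\to R'$ be linear maps of weights $i$ and $j$. By the formulas above, $f\otimes g$ is a bimodule map to $A_{(\lambda,\mu)}$ provided that
\begin{align*}
f(xm)&=xf(m), & f(mx)&=\lambda q^jf(m)x,\\
g(yn)&=q^iyg(n), & g(ny)&=\mu g(n)y.
\end{align*}
Evaluating on free generators shows that such products span all bimodule maps of weight $(i,j)$. Hence, as in \cite{BO},
\begin{equation}\label{eq:kunneth}
\Ext^*_{A^\en}(A,A_{(\lambda,\mu)})_{(i,j)}\cong\Ext^*_{R^\en}(R,R_{\lambda q^j})_i\otimes\Ext^*_{R'^\en}(R',R'_{\mu q^{-i}})_j.
\end{equation}
We measure heights with $\epsilon(i,j)=i/a+j/b$.

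\begin{lem}\label{lem:heights}
Suppose $\Ext^*_{A^\en}(A,A_{(\lambda,\mu)})$ contains a non-zero homogeneous class of weight $(i,j)$ and height less than $1$. Then $-1\leq i<a$ and $-1\leq j<b$, and at least one of the equations
\[
\lambda=q^{-j},\qquad\mu=q^i
\]
holds. The first holds if $i=0$ and the second holds if $j=0$. If $i=j=0$ the class is a scalar.
\end{lem}
\begin{proof}
Consider $\Hom_{R^\en}(P,R_\nu)$, with $\epsilon(i)=i/a$. The cochain $x^s$ has height $c+s/a$ in cohomological degree $2c$, and height $c+1+(s-1)/a$ in degree $2c+1$. So all heights are non-negative. The first differential is multiplication by $(1-\nu)x$. Therefore the classes of height less than $1$ are of two kinds:
\begin{itemize}
\item[(a)] $x^i$ in degree $0$ with $0\leq i\leq a-2$, which occurs only if $\nu=1$;
\item[(b)] classes of weight $a-1$ or $-1$, which have height $1-1/a\geq1/2$.
\end{itemize}
The same applies to $R'$. In a product class of height less than $1$ in \eqref{eq:kunneth} the two factors cannot both be of kind (b). Moreover a factor of weight $0$ is a scalar of kind (a). All the assertions follow.
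\end{proof}

\begin{lem}\label{lem:generate}
Let $X$ be a bounded complex of graded free $A$-bimodules which is not acyclic. Then $\Dp(A^\en)$ is generated as a thick subcategory by finitely many of the $X_\tau$.
\end{lem}
\begin{proof}
The complex $\cdots\to R\xrightarrow{x^{a-1}}R\xrightarrow{x}R$ is a resolution of $k$ by graded $R$-bimodules. Form its twisted tensor product with the analogous complex for $R'$. By \eqref{eq:twist} this is a resolution $T$ of the $A$-bimodule $k$ whose terms are sums of bimodules $A_\tau$.

As $X$ is graded, twisting it on the left is isomorphic to twisting it on the right. So $T\otimes_AX\otimes_AT$ lies in the localizing subcategory generated by the $X_\tau$. It is quasi-isomorphic to $k\otimes_AX\otimes_Ak$, which is a non-zero sum of shifts of $k$. Hence this localizing subcategory contains $k$, and so $A^\en$. Since $A^\en$ and the $X_\tau$ are compact, $A^\en$ lies in the thick subcategory generated by finitely many of them \cite{Neeman}.
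\end{proof}

\begin{thm}\label{thm:qci}
For a quantum complete intersection $\Lambda$ the following are equivalent:
\begin{itemize}
\item[(1)] $\Lambda$ is commutative;
\item[(2)] $\Thick(\Db(\Lambda^\en))$ is distributive;
\item[(3)] $\Thick(\Dp(\Lambda^\en))$ is distributive.
\end{itemize}
\end{thm}
\begin{proof}
Under (1) the algebra $\Lambda^\en$ is a commutative artinian complete intersection, so (2) follows from \cite{Stevenson}; see \cite[Remark~8.2]{GS}. Clearly (2) implies (3).

Suppose $\Lambda$ is not commutative. Two non-commuting generators generate a subalgebra $A$ as above with $q\neq1$, and killing the other generators gives a retraction $\Lambda\to A$. Let $o\in\{2,3,\ldots,\infty\}$ be the order of $q$. Put $\bar a=\min(a,o)$ and $\bar b=\min(b,o)$, and let $\bar A=A/(x^{\bar a},y^{\bar b})$.

Set $m=o$ if $a<o<\infty$, and $m=1$ otherwise. Define $m'$ in the same way from $b$. Let $X$ be the twisted tensor product of the first $2m$ terms of $P$ with the first $2m'$ terms of $P'$, and put $\bar X=\bar A^\en\otimes_{A^\en}X$.

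Either $m=1$ or $\bar a=a$, and similarly for $m'$. So $\bar X$ is given by the same construction over $\bar A$. The first $2m$ terms of the periodic resolution of $k[x]/(x^{\bar a})$ have two cohomology modules. Each is a copy of the diagonal bimodule, and they are generated in degrees $0$ and $m\bar a$. By \eqref{eq:twist} the cohomology modules of $\bar X_\tau$ are therefore sums of members of
\[
\cS_\tau=\{\bar A_{\sigma\tau}\mid\sigma\in\Sigma\},\qquad\text{where }\Sigma=\{1,q^{m'\bar b}\}\times\{1,q^{-m\bar a}\}.
\]
In particular $\bar X_\tau\in\thick(\cS_\tau)$.

We claim that each $\cS_\tau$ is sparse. Apply Lemma~\ref{lem:heights} over $\bar A$ to a quotient $(\lambda,\mu)$ of two elements of $\Sigma$. If $o$ is finite then $\lambda=\mu=1$. If $o$ is infinite then $\mu\in\{1,q^{\pm\bar a}\}$ and $\lambda\in\{1,q^{\pm\bar b}\}$. In either case $\mu=q^i$ with $-1\leq i<\bar a$ forces $i=0$, and $\lambda=q^{-j}$ with $-1\leq j<\bar b$ forces $j=0$. The lemma now gives $i=j=0$ and $\lambda=\mu=1$, so the class is a scalar. This proves the claim.

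Put $Y_\tau=\Lambda^\en\otimes_{A^\en}X_\tau$. By Lemma~\ref{lem:generate} there are $\tau_1,\ldots,\tau_s$ such that the $Y_{\tau_i}$ generate $\Dp(\Lambda^\en)$. Choose $t\in(k^\times)^2$ so that, for each $i$, the set $\cS_t$ is disjoint from $\cS_{\tau_i}$ and $\cS_t\cup\cS_{\tau_i}$ is sparse. By Lemma~\ref{lem:heights} this excludes only finitely many values for each coordinate of $t$.

Extension of scalars $F$ along $\Lambda^\en\to\bar A^\en$ sends $Y_\tau$ to $\bar X_\tau$. So $\Phi=\phi_{\cS_t}\circ F$ is defined on $\thick(Y_t)$. The functor $\phi_{\cS_t}$ sends each non-zero cohomology module of $\bar X_t$ to a non-zero object concentrated in degree $0$. The truncation triangles of $\bar X_t$ then show that $\Phi(Y_t)\neq0$.

Finally, let $Y\in\thick(Y_t)\cap\thick(Y_{\tau_i})$. The image of $F(Y)$ under $\phi_{\cS_t\cup\cS_{\tau_i}}$ lies in the factors indexed by $\cS_t$, and also in those indexed by $\cS_{\tau_i}$. It is therefore zero, and so is $\Phi(Y)$. By Lemma~\ref{lem:test}, condition (3) fails.
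\end{proof}

\begin{ex}
Let $A$ be the exterior algebra on two generators, in characteristic other than $2$. Then $A^\en$ is a local self-injective Koszul algebra of dimension $16$, and $\Thick(\Dp(A^\en))$ is not distributive.
\end{ex}

\begin{ex}\label{ex:block}
Let $p=3$ and $G=(C_3\times C_3)\rtimes D_8$, where $D_8$ acts through its quotient $C_2\times C_2$ by inverting the two factors separately. The non-principal block $B$ of $kG$ is a matrix algebra over $k\langle x,y\rangle/(x^3,y^3,xy+yx)$; see \cite{BG}. So $B\otimes B^\op$ is a block of $G\times G$ with one simple module and abelian defect groups, whose perfect complexes have a non-distributive lattice. All its non-zero perfect complexes have the same cohomological variety, so support varieties cannot detect this failure.
\end{ex}

\section{Questions}

For $p=2$ the search for a Brauer pair can fail. Let the extraspecial group $3^{1+2}$ act on $Q_8\times Q_8$ through its quotient $C_3\times C_3$, with one factor acting non-trivially on each copy of $Q_8$. The non-principal blocks of the semidirect product are not nilpotent, and each has one simple module. Since all involutions are central, Theorem~\ref{thm:local} says nothing about them. Theorem~\ref{thm:qci} suggests passing to bimodules instead.

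\begin{qn}
Is an arbitrary block $B$ nilpotent if and only if $\Thick(\Db(B\otimes B^\op))$ is distributive?
\end{qn}

We also do not know whether the extra factors in our theorems are needed for the bounded derived category. The first case to decide is the following.

\begin{qn}
Is $\Thick(\Db(B))$ distributive for the block $B$ of Example~\ref{ex:block}?
\end{qn}

\end{document}
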